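# A short existence proof for the compressible Poisson–Nernst–Planck–Navier–Stokes system with degenerate viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bresch, Kazakova and Tonnelier on global entropy weak solutions of the compressible Poisson–Nernst–Planck–Navier–Stokes system with viscosity $\mu\rho$ and a pressure that is singular at vacuum. We take the density and the momentum to be trigonometric polynomials, and test the momentum equation against trigonometric polynomials divided by the density. Both $u$ and $\nabla\log\rho$ are then admissible test functions, so the energy and Bresch–Desjardins identities hold exactly for the Galerkin system. The continuity, Nernst–Planck and Poisson equations are not regularized, and there is a single passage to the limit.

## 1. The theorem

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^d$ with $d\in\{2,3\}$, and let $Q=(0,T)\times\mathbb T$. We write $\int$ for $\int_{\mathbb T}dx$, $L^rX$ for $L^r(0,T;X)$, and $C_wX$ for the weakly continuous maps $[0,T]\to X$. The symmetric and antisymmetric parts of the Jacobian matrix $\nabla u$ are $Du$ and $Wu$.

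Fix $\mu,\varepsilon,e,A_+,A_->0$ and put $z_\pm=\pm e$. The index $i$ runs over $\{+,-\}$. The system is

$$\partial_t\rho+\operatorname{div}m=0,\qquad m=\rho u,\tag{1a}$$

$$\partial_tm+\operatorname{div}(m\otimes u-2\mu\rho Du)+\nabla p(\rho)=\varepsilon\Delta\psi\nabla\psi-\nabla(c_++c_-),\tag{1b}$$

$$\partial_tc_i+\operatorname{div}(c_iu-A_ij_i)=0,\qquad j_i=\nabla c_i+z_ic_i\nabla\psi,\tag{1c}$$

$$-\varepsilon\Delta\psi=\sum_iz_ic_i,\qquad \int\psi=0.\tag{1d}$$

The right side of (1b) equals $-(j_++j_-)$.

**Pressure.** Let $p=p_*+J\mathbf 1_{(1,\infty)}$, where $J\ge0$ and $p_*$ is continuous with

$$p_*'(s)=as^{-4k-1}\quad(0<s<1),\qquad p_*'(s)=bs^{\gamma-1}\quad(s>1),\qquad a,b>0.$$

The introduction of [1] prescribes only this derivative, which for a continuous law means $J=0$. The explicit formula in Section 2 of [1] has a jump $J>0$. We treat both cases, and $p'$ always means $p_*'$.

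The internal energy density is $H(s)=s\int_1^sp(r)r^{-2}dr$. Adding a constant to $p$ changes $\int H(\rho)$ by a conserved quantity, so we normalize $p_*(1)=0$. Then $H$ is convex and nonnegative, $H(1)=0$, and

$$|p(s)|\le C(s^{-4k}+s^\gamma)\le C'(1+H(s)),\qquad s^{-4k-1}+s^{\gamma-1}\le Cp'(s).\tag{2}$$

**Functionals.** Put $\sigma(s)=s\log s-s+1$ and $U=(\rho,m,c_+,c_-)$. Let $G_i=2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\,\nabla\psi$, so that $|G_i|^2$ is the usual meaning of $c_i|\nabla(\log c_i+z_i\psi)|^2$. The energy, the Bresch–Desjardins (BD) entropy, and their dissipations are

$$E_1(U)=\int\Big(\frac{|m|^2}{2\rho}+H(\rho)+\sum_i\sigma(c_i)+\frac\varepsilon2|\nabla\psi|^2\Big),$$

$$E_2(U)=\int\Big(\frac{|m+2\mu\nabla\rho|^2}{2\rho}+H(\rho)+\sum_i\sigma(c_i)+\frac\varepsilon2|\nabla\psi|^2+\sum_i\frac{2\mu}{A_i}\rho\,\sigma\Big(\frac{c_i}\rho\Big)\Big),$$

$$\mathcal D_1=\int\Big(2\mu\rho|Du|^2+\sum_iA_i|G_i|^2\Big),$$

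$$\mathcal D_2=\int\Big(2\mu\rho|Wu|^2+\sum_iA_i|G_i|^2+2\mu\frac{p'(\rho)}\rho|\nabla\rho|^2+8\mu\sum_i|\nabla\sqrt{c_i}|^2+2\mu\varepsilon|\Delta\psi|^2\Big).$$

**Data.** Let $U_0\in L^1$ satisfy $\rho_0\ge0$, $c_{i,0}\ge0$, and

$$H(\rho_0),\quad|\nabla\sqrt{\rho_0}|^2,\quad\frac{|m_0|^2}{\rho_0},\quad\sigma(c_{i,0}),\quad\rho_0\,\sigma\Big(\frac{c_{i,0}}{\rho_0}\Big)\ \in L^1,\tag{3}$$

$$\text{(1d) has a solution }\psi_0\in H^1\text{ at }t=0.\tag{4}$$

Then $\rho_0>0$ a.e., and $E_1(U_0)$ and $E_2(U_0)$ are finite.

**Theorem.** *Let $\gamma>1$, $k>3/4$, $J\ge0$ and $T>0$, and assume (3) and (4). Put*

$$\frac1{q_1}=\frac12+\frac1{8k},\qquad\frac1{q_2}=\frac12+\frac1{24k}.$$

*There exists $(\rho,u,c_+,c_-,\psi)$, with $\rho>0$ a.e. and $c_i\ge0$, that has the following properties.*

*(i) It has the regularity*

$$\begin{gathered}
\rho\in C_wL^\gamma,\qquad\sqrt\rho\in L^\infty H^1\cap L^\infty L^{2\gamma},\qquad m\in C_wL^{2\gamma/(\gamma+1)},\\
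\sqrt\rho\,u\in L^\infty L^2,\qquad\sqrt\rho\,\nabla u\in L^2(Q),\qquad u\in L^{q_1}W^{1,q_2},\\
c_i\in C_wL^1\cap L^1W^{1,3/2},\qquad\nabla\sqrt{c_i}\in L^2(Q),\\
\psi\in L^\infty H^1\cap L^2H^2\cap L^1W^{3,3/2}\cap C([0,T];L^s)\quad(1\le s<6).
\end{gathered}$$

*(ii) Equations (1a)–(1c) hold in distributions, (1d) holds a.e., and $U(0)=U_0$. If $J>0$, the pressure in (1b) equals $p(\rho)$ on $\{\rho\ne1\}$ and takes values in $[p(1-),p(1+)]$ on $\{\rho=1\}$.*

*(iii) For every $t\in[0,T]$ and $l=1,2$,*

$$E_l(U(t))+\int_0^t\mathcal D_l\,ds\le E_l(U_0).$$

For $k\ge1$ this is the main theorem of [1], with two unavoidable points made explicit.

* Condition (4) is implicit in [1], where the initial energy contains $\int|\nabla\psi_0|^2$. It is also necessary. If $\psi\in L^\infty H^1$, the charge $\sum z_ic_i$ has mean zero and is bounded in $H^{-1}$, and its initial value inherits both properties.
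* If $p$ jumps, the jump must be filled in as in (ii). The appendix shows that otherwise existence fails, even for smooth data. The appendix is not used in the proof of the theorem.

## 2. Previous work and what is new

Marroquin and Wang [11] constructed weak solutions for constant viscosities. For the viscosity $\mu\rho$, Bresch, Kazakova and Tonnelier [1] discovered the entropy $E_2$, which extends the BD entropy of [4], and stated the theorem above. Theirs is the only treatment of it that I know. They outline a construction with four regularization parameters, refer to earlier work for its details and for the removal of the parameters, and then give a weak stability argument.

Without ions, the standard construction goes back to Bresch and Desjardins [2, 3]; see [12, 13] and, for a recent coupled model, [10]. It has several levels of approximation, and the BD estimate is derived only after the Galerkin limit. The simplified construction of [5] takes four successive limits. Like that of [9], it yields one fixed combination of the two inequalities in (iii).

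**What is new** is a Galerkin scheme that satisfies both identities exactly, together with an estimate of its error that removes the need for a separate Galerkin limit.

| | Scheme of [1] | This paper |
|---|---|---|
| Added terms | density diffusion and its corrector, hyperviscosity, capillarity, smoothing of (1d) | capillarity |
| Solvability | Banach and Leray–Schauder theorems | Picard iteration |
| BD entropy | an estimate, after the Galerkin limit | an identity for the Galerkin system |
| Passages to the limit | the Galerkin limit, then three more | one |
| Compactness of $c_i$ | an equation for $\sqrt{1+c_i}$ | the same argument as for $\rho$ and $m$ |

The range $3/4<k<1$ comes at no extra cost.

The following ideas are borrowed.

* The functional $E_2$ and the exponents $q_1,q_2$ are from [1].
* Combining high-order capillarity with a singular pressure to exclude vacuum is due to Bresch and Desjardins [2, 3].
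* Egger [7] used a Galerkin method in $(\rho,m)$ with an exact energy identity for one-dimensional flows.
* The favorable sign of the coupling between two ionic species, used in Lemma 2, is well known; see for example [6].

No result of these papers is assumed. We use only textbook analysis.

## 3. The scheme

Each $E_l$ is the integral of a nonnegative, convex, lower semicontinuous function of $(U,\nabla\rho,\nabla\psi)$, taken to be $+\infty$ if $\rho\le0$ or some $c_i<0$. Indeed, $|m|^2/\rho$ and $\rho\sigma(c/\rho)$ are jointly convex, and $H(0+)=\infty$.

Let $K_n$ be the Fejér kernels on $\mathbb T$. They are nonnegative trigonometric polynomials of integral one and form an approximate identity. For $n\ge1$ put

$$U_0^n=\Big(1-\frac1n\Big)K_n*U_0+\frac1n(1,0,1,1).$$

This is a trigonometric polynomial with positive density and concentrations and zero total charge, and $U_0^n\to U_0$ in $L^1$. Since $E_l(1,0,1,1)=0$, Jensen's inequality gives

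$$E_l(U_0^n)\le E_l(U_0).\tag{5}$$

Choose $\delta=\delta_n\in(0,1/n]$ with $\delta\|\nabla\Delta\rho_0^n\|_2^2\le1/n$.

Let $p_n(s)=p_*(s)+J\min\{1,n(s-1)_+\}$, which is just $p$ if $J=0$. Define $H_n$ from $p_n$ as $H$ was defined from $p$. Then $p_n$ is locally Lipschitz, and

$$sH_n''(s)=p_n'(s)\ge p'(s),\qquad0\le H(s)-H_n(s)\le Js/n.\tag{6}$$

The corresponding momentum flux is

$$\mathbb F=m\otimes u-2\mu\rho Du+\Big(p_n(\rho)+c_++c_-+\frac\varepsilon2|\nabla\psi|^2\Big)I-\varepsilon\nabla\psi\otimes\nabla\psi.$$

Let $X_N$ be the space of real trigonometric polynomials with frequencies $|\xi|\le N$. Take $N\ge1$ so large that the components of $U_0^n$ lie in $X_N$.

**The scheme.** Find

$$(\rho,m)\in C^1_t(X_N\times X_N^d),\qquad c_i\in C_tC^2(\mathbb T)\cap C_t^1C(\mathbb T),$$

with $\rho,c_i>0$ and $U(0)=U_0^n$, such that (1a), (1c) and (1d) hold pointwise with $u=m/\rho$, and

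$$\int\big(\partial_tm+\operatorname{div}\mathbb F-\delta\rho\nabla\Delta^3\rho\big)\cdot\frac\varphi\rho=0\qquad\text{for all }\varphi\in X_N^d.\tag{7}$$

Below, constants $C$ are independent of $n$ and $N$, and constants $C_n$ are independent of $N$.

**Lemma 1 (energy and entropy).** *As long as a solution of the scheme exists, it satisfies, for $l=1,2$,*

$$E_l(U(t))+\frac\delta2\|\nabla\Delta\rho(t)\|_2^2+\int_0^t\Big(\mathcal D_l+2\mu(l-1)\delta\|\Delta^2\rho\|_2^2\Big)ds\le E_l(U_0)+\frac Cn.\tag{8}$$

*Proof.* Write $D_t=\partial_t+u\cdot\nabla$ and

$$w=u+2\mu\nabla\log\rho,\qquad f=\nabla p_n(\rho)-\delta\rho\nabla\Delta^3\rho+j_++j_-.$$

Taking the gradient of $D_t\log\rho=-\operatorname{div}u$ gives $\rho D_t\nabla\log\rho=-\operatorname{div}(\rho(\nabla u)^{\mathsf T})$. Hence the bracket in (7) equals

$$\rho D_tu-2\mu\operatorname{div}(\rho Du)+f=\rho D_tw-2\mu\operatorname{div}(\rho Wu)+f.$$

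Both $\rho u=m$ and $\rho w=m+2\mu\nabla\rho$ belong to $X_N^d$. Take them as $\varphi$ in (7). By (1a) and $Wu:\nabla w=|Wu|^2$,

$$\begin{aligned}
&\frac d{dt}\int\frac{\rho|u|^2}2+2\mu\int\rho|Du|^2+\int f\cdot u=0,\\
&\frac d{dt}\int\frac{\rho|w|^2}2+2\mu\int\rho|Wu|^2+\int f\cdot u+2\mu\int f\cdot\nabla\log\rho=0.
\end{aligned}\tag{9}$$

We first compute $\int f\cdot u$. By (1a),

$$\frac d{dt}\int\Big(H_n(\rho)+\frac\delta2|\nabla\Delta\rho|^2\Big)=\int m\cdot\nabla\big(H_n'(\rho)-\delta\Delta^3\rho\big)=\int u\cdot(f-j_+-j_-).$$

By (1c), (1d) and $j_i=c_i\nabla(\log c_i+z_i\psi)=\sqrt{c_i}\,G_i$,

$$\frac d{dt}\int\Big(\sum_i\sigma(c_i)+\frac\varepsilon2|\nabla\psi|^2\Big)=\sum_i\int(\log c_i+z_i\psi)\,\partial_tc_i=\sum_i\int\big(u\cdot j_i-A_i|G_i|^2\big).$$

Adding these gives

$$\int f\cdot u=\frac d{dt}\int\Big(H_n(\rho)+\frac\delta2|\nabla\Delta\rho|^2+\sum_i\sigma(c_i)+\frac\varepsilon2|\nabla\psi|^2\Big)+\sum_iA_i\int|G_i|^2.\tag{10}$$

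Next we compute $\int f\cdot\nabla\log\rho$. By (1a) and (1c),

$$\frac d{dt}\int\rho\,\sigma\Big(\frac{c_i}\rho\Big)=\int(c_iu-A_ij_i)\cdot\nabla\log\frac{c_i}\rho-\int\rho u\cdot\nabla\frac{c_i}\rho=A_i\int j_i\cdot(\nabla\log\rho-\nabla\log c_i).$$

By (1d),

$$\sum_i\int j_i\cdot\nabla\log c_i=4\sum_i\int|\nabla\sqrt{c_i}|^2+\varepsilon\int|\Delta\psi|^2.$$

Therefore

$$\begin{aligned}
\int f\cdot\nabla\log\rho={}&\frac d{dt}\sum_i\frac1{A_i}\int\rho\,\sigma\Big(\frac{c_i}\rho\Big)\\
&+\int\Big(\frac{p_n'(\rho)}\rho|\nabla\rho|^2+\delta|\Delta^2\rho|^2+4\sum_i|\nabla\sqrt{c_i}|^2+\varepsilon|\Delta\psi|^2\Big).
\end{aligned}\tag{11}$$

Inserting (10) and (11) into (9) gives the two exact identities. Integrate them in time and use (5), (6), conservation of $\int\rho$, and the choice of $\delta$. ∎

**Lemma 2 (solvability).** *The scheme has a solution for all $t\ge0$, and*

$$\|\rho(t)\|_{H^3}+\|1/\rho(t)\|_{C^1}\le C_n.\tag{12}$$

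*Proof.* **Local existence.** Define $\psi$ by (1d), with the mean of the right side subtracted. Then $\nabla\psi$ is the convolution of $c_+-c_-$ with an $L^1$ kernel, a multiple of the gradient of the Green function. Equation (7) reads

$$\int\frac{\partial_tm\cdot\varphi}\rho=\int\mathbb F:\nabla\frac\varphi\rho+\delta\int\nabla\Delta^3\rho\cdot\varphi.$$

For $\rho>0$ the left side is an inner product on $X_N^d$, so this determines $\partial_tm\in X_N^d$ as a function of $U$. Also $\partial_t\rho=-\operatorname{div}m\in X_N$. With $S_i(t)=\exp(tA_i\Delta)$, write (1c) as

$$c_i(t)=S_i(t)c_i(0)+\int_0^tS_i(t-s)\operatorname{div}B_i(s)\,ds,\qquad B_i=c_i(A_iz_i\nabla\psi-u).\tag{13}$$

The heat semigroup is strongly continuous and contractive on $C^2(\mathbb T)$, and $\|S_i(t)\operatorname{div}B\|_{C^2}\le Ct^{-1/2}\|B\|_{C^2}$.

In the Banach space $X_N\times X_N^d\times C^2(\mathbb T)^2$, consider the sets $\{\|U\|\le M,\ \rho\ge1/M\}$. On each of them, the maps sending $U$ to $\partial_t\rho$, $\partial_tm$ and $B_i\in C^2$ are bounded and Lipschitz. Picard iteration therefore gives a solution on a maximal interval $[0,\tau)$. If $\tau<\infty$, this solution leaves each of these sets.

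Since $c_i\in C_tC^2$, equation (1c) shows that $\partial_tc_i$ is continuous. The integrals $\int c_i$ are conserved, so the subtracted mean is zero. Expanding (1c) gives

$$\partial_tc_i-A_i\Delta c_i+(u-A_iz_i\nabla\psi)\cdot\nabla c_i=-c_i\operatorname{div}u-\frac{A_ie^2}\varepsilon c_i(c_i-c_{-i}).\tag{14}$$

View this as a linear equation for $c_i$ with continuous coefficients. The minimum principle gives $c_i>0$, so Lemma 1 applies on $[0,\tau)$.

**Bounds on $\rho$ and $m$.** By (8) and conservation of mass, $\|\rho\|_{H^3}\le C_n$. Since $H^3\subset C^1$, the Lipschitz constant of $\rho(t)$ is at most some $L_n$. By (2) and (8),

$$C\ge\int\rho^{-4k}\ge\int_{|x|<1}\big(\min\rho(t)+L_n|x|\big)^{-4k}dx.$$

As $4k>d$, the last integral tends to infinity when $\min\rho(t)\to0$. Thus $\rho\ge1/C_n$, which proves (12). The energy bound now controls $m$ in $L^2$, hence in every norm on $X_N^d$. For fixed $n$ and $N$, the velocity is therefore bounded in $C^2(\mathbb T)$ on $[0,\tau)$.

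**Bounds on $c_i$.** Suppose $\tau<\infty$. Fix $\lambda>\sup|\operatorname{div}u|$ and $\tau'<\tau$. Consider the maximum of $\exp(-\lambda t)c_i(t,x)$ over $i$, $t\le\tau'$ and $x$. If it were attained at some $t>0$, then at that point

$$c_i\ge c_{-i},\qquad\nabla c_i=0,\qquad\Delta c_i\le0,\qquad\partial_tc_i\ge\lambda c_i.$$

This contradicts (14). Hence $c_\pm$, and with them $\nabla\psi$, are bounded on $[0,\tau)\times\mathbb T$.

Let $y=\sum_i\|c_i\|_{C^2}$. The product estimate $\|gh\|_{C^2}\le C(\|g\|_\infty\|h\|_{C^2}+\|g\|_{C^2}\|h\|_\infty)$ and (13) give

$$y(t)\le y(0)+\Lambda\int_0^t(t-s)^{-1/2}y(s)\,ds,$$

with $\Lambda$ independent of $t<\tau$. Multiplying by $\exp(-\beta t)$ with $\beta$ large and taking suprema yields $y(t)\le2y(0)\exp(\beta t)$. So $U$ stays in one of the sets above, a contradiction. ∎

## 4. Uniform bounds and consistency

**Lemma 3.** *On $[0,T]$, the following quantities are bounded independently of $n$ and $N$.*

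* *(a) $\sqrt\rho$ in $L^\infty H^1$; $\sqrt\rho\,u$ in $L^\infty L^2$; $\sqrt\rho\,\nabla u$ and $G_i$ in $L^2(Q)$.*
* *(b) $\rho^{\gamma/2}$, $\rho^{-2k}$, $\sqrt{c_i}$ and $\nabla\psi$ in $L^\infty L^2\cap L^2H^1$.*
* *(c) $u$ in $L^{q_1}W^{1,q_2}$, and $\nabla U$ in $L^1(Q)$.*
* *(d) $U\otimes u$, $j_i$ and every term of $\mathbb F$ in $L^r(Q)$, for some $r>1$.*

*Proof.* Parts (a) and (b) follow from (2), (8) and $4\mu\nabla\sqrt\rho=\sqrt\rho\,(w-u)$. Since $H^1\subset L^6$, part (a) bounds $\rho$ in $L^\infty L^3$, and $m$ and $\nabla\rho$ in $L^\infty L^{3/2}$. Likewise, by (b) and interpolation,

$$\rho^\gamma,\ \rho^{-4k},\ c_i,\ |\nabla\psi|^2\quad\text{are bounded in}\quad L^\infty L^1\cap L^1L^3\subset L^{5/3}(Q)\cap L^3L^{9/7}.\tag{15}$$

(c) By (15), $\rho^{-1/2}$ is bounded in $L^{8k}L^{24k}$. Multiplying it by $\sqrt\rho\,u$ and $\sqrt\rho\,\nabla u$ gives the bound on $u$. For $\nabla U$, use

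$$\nabla m=\sqrt\rho\,(\sqrt\rho\,\nabla u)+2\sqrt\rho\,u\otimes\nabla\sqrt\rho,\qquad\nabla c_i=2\sqrt{c_i}\,\nabla\sqrt{c_i}.$$

(d) Since $k>3/4$, we have $q_1>3/2$ and $q_2>9/5$. By Sobolev's inequality, $u$ is bounded in $L^{q_1}L^{q_3}$ for some $q_3>9/2$. All components of $U$ are bounded in $L^3L^{9/7}$, and

$$\frac13+\frac1{q_1}<1,\qquad\frac79+\frac1{q_3}<1.$$

This bounds $U\otimes u$. Next, $\rho Du$ is bounded in $L^2L^{3/2}$, and $j_i=\sqrt{c_i}\,G_i$ in $L^{5/4}(Q)$. The remaining terms are bounded in $L^{5/3}(Q)$ by (2), (15) and $|p_n|\le|p|$. ∎

**Lemma 4 (consistency).** *For every smooth vector field $\phi$ on $\mathbb T$ and every $t\le T$,*

$$\Big|\int(m(t)-m(0))\cdot\phi-\int_0^t\!\!\int\mathbb F:\nabla\phi\Big|\le\big(C\delta^{1/8}+C_nN^{-1/2}\big)\|\phi\|_{H^3}.\tag{16}$$

*Proof.* Assume $\|\phi\|_{H^3}=1$. Let $\Pi$ be the $L^2$ projection onto $X_N$, and let $\Pi^\perp=1-\Pi$. Since $\sum_{|\xi|>N}|\xi|^{-4}\le C/N$, the Cauchy–Schwarz and Parseval relations give

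$$\|\Pi^\perp h\|_{C^1}\le CN^{-1/2}\|h\|_{H^3},\qquad\|\Pi^\perp h\|_2\le N^{-1}\|h\|_{H^1}.$$

Put $g=\rho^{-1}\Pi^\perp(\rho\phi)$. As $H^3$ is an algebra, (12) gives $\|g\|_{C^1}\le C_nN^{-1/2}$.

Take $\varphi=\Pi(\rho\phi)$ in (7), so that $\varphi/\rho=\phi-g$. Because $\nabla\Delta^3\rho\in X_N^d$, we obtain

$$\frac d{dt}\int m\cdot\phi-\int\mathbb F:\nabla\phi=\frac d{dt}\int m\cdot g-\int\mathbb F:\nabla g-\int m\cdot\partial_tg+\delta\int\nabla\Delta^3\rho\cdot\rho\phi.$$

Integrate in time. By Lemma 3, the first two terms on the right contribute at most $C_nN^{-1/2}$.

For the third term, use $\rho\,\partial_tg=\Pi^\perp(\phi\,\partial_t\rho)-g\,\partial_t\rho$ and $\|\partial_t\rho\|_2=\|\operatorname{div}(\rho u)\|_2\le C_n\|u\|_{H^1}$. These give

$$\Big|\int m\cdot\partial_tg\Big|=\Big|\int\partial_t\rho\,\big(\phi\cdot\Pi^\perp u-u\cdot g\big)\Big|\le C_nN^{-1/2}\|u\|_{H^1}^2.$$

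By (12) and Lemma 3(a), $\int_0^T\|u\|_{H^1}^2\le C_n$.

The last term equals $-\delta\int\Delta^2\rho\;\Delta\operatorname{div}(\rho\phi)$. By interpolation, its absolute value is at most

$$C\delta\|\rho\|_{H^4}\|\rho\|_{H^3}\le C\delta\|\rho\|_{H^4}^{7/4}\|\rho\|_2^{1/4}.$$

We have $\|\rho\|_2\le C$, and $\delta\int_0^T\|\rho\|_{H^4}^2\le C$ by (8) with $l=2$. By Hölder's inequality, this term contributes at most $C\delta^{1/8}$. ∎

## 5. Proof of the theorem

For each $n$, choose $N$ so large that $C_nN^{-1/2}\le1/n$ in (16). Call the resulting solution $U^n$, and let

$$\mathcal F^n=\big(m^n,\ \mathbb F^n,\ c_+^nu^n-A_+j_+^n,\ c_-^nu^n-A_-j_-^n\big)$$

be its flux. By (1a), (1c) and (16), for each smooth $\phi:\mathbb T\to\mathbb R^{d+3}$,

$$\int(U^n(t)-U_0^n)\cdot\phi-\int_0^t\!\!\int\mathcal F^n:\nabla\phi\longrightarrow0\qquad\text{uniformly in }t\in[0,T].\tag{17}$$

We pass to subsequences without relabeling.

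**Step 1: compactness.** The fluxes are bounded in $L^r(Q)$ with $r>1$, so the time integrals in (17) are equicontinuous in $t$. By Arzelà–Ascoli and a diagonal argument, every Fourier coefficient of $U^n$ converges uniformly on $[0,T]$.

Thus $K_M*U^n$ converges uniformly on $Q$ for each fixed $M$. Moreover,

$$\|U^n-K_M*U^n\|_{L^1(Q)}\le\|\nabla U^n\|_{L^1(Q)}\int\operatorname{dist}(x,0)K_M(x),$$

which tends to zero as $M\to\infty$, uniformly in $n$. Hence $U^n\to U$ in $L^1(Q)$ and a.e. By convolution with the $L^1$ kernel of Lemma 2, also $\nabla\psi^n\to\nabla\psi$ in $L^1(Q)$ and a.e., where $\psi$ solves (1d).

**Step 2: fixed times.** By (8) and Hölder's inequality, the quantities

$$\|\rho^n(t)\|_\gamma,\quad\|m^n(t)\|_{2\gamma/(\gamma+1)},\quad\int\sigma(c_i^n(t)),\quad\|\nabla\rho^n(t)\|_{3/2},\quad\|\nabla\psi^n(t)\|_2$$

are bounded uniformly in $n$ and $t$. These bounds give weak compactness, by the Dunford–Pettis theorem in the case of $c_i^n$. The Fourier coefficients identify the weak limits. So, after redefining $U$ on a null set of times,

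$$(U^n,\nabla\rho^n,\nabla\psi^n)(t)\rightharpoonup(U,\nabla\rho,\nabla\psi)(t)\quad\text{in }L^1(\mathbb T)\text{ for every }t.$$

In particular $U(0)=U_0$. The limit obeys the same bounds and has continuous Fourier coefficients. This gives the weak continuity claimed in (i). By Rellich's theorem it also gives $\psi\in C([0,T];L^s)$ for $s<6$. By convexity and lower semicontinuity of the integrands,

$$E_l(U(t))\le\liminf_nE_l(U^n(t))\qquad\text{for every }t.\tag{18}$$

Hence $\rho(t)>0$ a.e. We set $u=m/\rho$, and then $u^n\to u$ a.e. in $Q$.

**Step 3: the equations.** By Vitali's theorem, a sequence that converges a.e. and is bounded in $L^s(Q)$ converges in $L^{s_0}(Q)$ for $1\le s_0<s$. By Lemma 3 and (15), it follows that $\sqrt{\rho^n}$ and $\sqrt{c_i^n}$ converge in $L^3(Q)$, and that

$$u^n,\qquad U^n\otimes u^n,\qquad p_*(\rho^n),\qquad\nabla\psi^n\otimes\nabla\psi^n,\qquad\sqrt{c_i^n}\,\nabla\psi^n$$

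converge in $L^1(Q)$, all to their pointwise limits. By Lemma 3(c), $\nabla u^n\rightharpoonup\nabla u$ in $L^{3/2}(Q)$. Consequently

$$\sqrt{\rho^n}\,\nabla u^n\rightharpoonup\sqrt\rho\,\nabla u,\qquad\nabla\sqrt{c_i^n}\rightharpoonup\nabla\sqrt{c_i},\qquad G_i^n\rightharpoonup G_i,\qquad\Delta\psi^n\rightharpoonup\Delta\psi\tag{19}$$

in distributions, and hence weakly in $L^2(Q)$, where these sequences are bounded. Multiplying by $\sqrt{\rho^n}$ and $\sqrt{c_i^n}$ gives $\rho^nDu^n\rightharpoonup\rho Du$ and $j_i^n\rightharpoonup j_i$ in $L^1(Q)$.

The remaining part of the pressure, $p_n(\rho^n)-p_*(\rho^n)$, takes values in $[0,J]$. It converges to $J\mathbf 1_{\{\rho>1\}}$ a.e. on $\{\rho\ne1\}$. Its weak-$*$ limit therefore gives the pressure described in (ii).

We may now pass to the limit in (17), which yields the conservation laws in distributions. Since $\psi\in L^2H^2$, equation (1d) holds a.e., and

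$$\operatorname{div}\big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2I\big)=\Delta\psi\nabla\psi.$$

This proves (ii).

**Step 4: the inequalities and regularity.** The functions $\max\{(\rho^n)^{-2k},1\}$ and $\max\{(\rho^n)^{\gamma/2},1\}$ converge a.e. and are bounded in $L^2H^1$. Their gradients therefore converge weakly in $L^2(Q)$. For $\rho$, and likewise for $\rho^n$, the Sobolev chain rule applied to truncations gives

$$\frac{p'(\rho)}\rho|\nabla\rho|^2=\frac a{4k^2}\big|\nabla\max\{\rho^{-2k},1\}\big|^2+\frac{4b}{\gamma^2}\big|\nabla\max\{\rho^{\gamma/2},1\}\big|^2.$$

Together with (19), this shows that each term of $\int_0^t\mathcal D_l^n$ is the squared $L^2$ norm of a weakly convergent sequence. Hence $\int_0^t\mathcal D_l\le\liminf_n\int_0^t\mathcal D_l^n$. Combining this with (8) and (18) proves (iii) for every $t$.

The bounds of Lemma 3 pass to the limit. Also $c_i\in L^1L^3$ and $\nabla c_i=2\sqrt{c_i}\,\nabla\sqrt{c_i}\in L^1L^{3/2}$, so $c_i\in L^1W^{1,3/2}$. Elliptic regularity in (1d) then gives $\psi\in L^1W^{3,3/2}$. This completes (i) and the proof of the theorem. ∎

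## Appendix. A pressure jump must be filled in

**Proposition.** *Let $J>0$. There are smooth data satisfying (3) and (4) for which no solution with the regularity (i) and the energy inequality has a pressure that is a single-valued function of $\rho$.*

*Proof.* We use the relative energy method (see [8]) with the Taylor–Green vortex

$$v=\alpha\exp(-2\mu t)\,(\sin x_1\cos x_2,\,-\cos x_1\sin x_2,\,0),\qquad P=\frac{\alpha^2}4\exp(-4\mu t)\,(\cos2x_1+\cos2x_2).$$

Here $\alpha^2=J/2$, and the last component of $v$ is omitted if $d=2$. These fields satisfy

$$\operatorname{div}v=0,\qquad\partial_tv=2\mu\operatorname{div}Dv,\qquad v\cdot\nabla v=-\nabla P,\qquad|P|\le J/4.$$

Consider any solution with $U_0=(1,v(0),0,0)$. Conservation of mass gives $c_\pm=0$, $\psi=0$ and $\int(\rho-1)=0$. Put

$$y=u-v,\qquad\mathcal R=\int\big(\tfrac12\rho|y|^2+H(\rho)\big).$$

Test (1b) with $v$, which removes the pressure, and test (1a) with $|v|^2/2$. Combined with the energy inequality, this gives

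$$\mathcal R(t)+2\mu\int_0^t\!\!\int\rho\,Du:Dy\le-\int_0^t\!\!\int\rho\,y\cdot(\partial_tv+y\cdot\nabla v-\nabla P).$$

Now use $\int(y\cdot\partial_tv+2\mu Dv:Dy)=0$, $\int v\cdot\nabla P=0$, and (1a) tested with $P$. We obtain

$$\begin{aligned}
\mathcal R(t)+2\mu\int_0^t\!\!\int\rho|Dy|^2\le{}&\int(\rho(t)-1)P(t)-\int_0^t\!\!\int\rho\,y\cdot(y\cdot\nabla v)\\
&-\int_0^t\!\!\int(\rho-1)\big(y\cdot\partial_tv+2\mu Dv:Dy+\partial_tP+v\cdot\nabla P\big).
\end{aligned}$$

Since $H(s)\ge J(s-1)_+$, we have $\int|\rho-1|=2\int(\rho-1)_+\le2\mathcal R/J$. So the first term on the right is at most $\mathcal R(t)/2$.

Also $(s-1)^2/s\le CH(s)$, as one checks near $0$, $1$ and $\infty$. By Young's inequality, the other terms are at most $\mu\int_0^t\!\int\rho|Dy|^2+C\int_0^t\mathcal R$.

Gronwall's lemma gives $\mathcal R=0$, so $\rho=1$ and $u=v$. By (1b), the pressure gradient equals $\nabla P\ne0$. A single-valued function of $\rho\equiv1$ would have zero gradient. ∎

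## References

1. D. Bresch, M. Kazakova, C. Tonnelier, *Density dependent viscosity for the Poisson–Nernst–Planck–Compressible Navier–Stokes system*, arXiv:2603.11860 (2026).
2. D. Bresch, B. Desjardins, *On the construction of approximate solutions for the 2D viscous shallow water model and for compressible Navier–Stokes models*, J. Math. Pures Appl. 86 (2006).
3. D. Bresch, B. Desjardins, *On the existence of global weak solutions to the Navier–Stokes equations for viscous compressible and heat conducting fluids*, J. Math. Pures Appl. 87 (2007).
4. D. Bresch, B. Desjardins, C.-K. Lin, *On some compressible fluid models: Korteweg, lubrication, and shallow water systems*, Comm. Partial Differential Equations 28 (2003).
5. D. Bresch, B. Desjardins, E. Zatorska, *Two-velocity hydrodynamics in fluid mechanics: Part II*, J. Math. Pures Appl. 104 (2015); arXiv:1411.5488.
6. P. Constantin, M. Ignatova, F.-N. Lee, *Nernst–Planck–Navier–Stokes systems far from equilibrium*, Arch. Ration. Mech. Anal. 240 (2021).
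7. H. Egger, *A robust conservative mixed finite element method for compressible flow on pipe networks*, arXiv:1609.04988.
8. E. Feireisl, B. J. Jin, A. Novotný, *Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier–Stokes system*, J. Math. Fluid Mech. 14 (2012).
9. M. Gisclon, I. Lacroix-Violet, *About the barotropic compressible quantum Navier–Stokes equations*, arXiv:1412.1332.
10. A. Jüngel, F. Philipp, *Chemotaxis compressible Navier–Stokes equations with density-dependent viscosity modeling vascular network formation*, arXiv:2604.24725 (2026).
11. D. Marroquin, D. Wang, arXiv preprint (2024) on the compressible Poisson–Nernst–Planck–Navier–Stokes system with constant viscosities, as cited in [1].
12. A. F. Vasseur, C. Yu, *Global weak solutions to compressible quantum Navier–Stokes equations with damping*, arXiv:1503.06894.
13. E. Zatorska, *On the flow of chemically reacting gaseous mixture*, J. Differential Equations 253 (2012).
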